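\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rmk}{Remark}
\newtheorem*{conj}{Conjecture}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cx}{\le_{\mathrm{cx}}}
\newcommand{\rmd}{\,\mathrm{d}}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\cl}{cl}

\allowdisplaybreaks

\begin{document}
\title{Monge Martingale Transports in Higher Dimensions}
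\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We settle a conjecture of Nutz, Wang and Zhang, according to which backward Monge martingale transports between two laws on $\bR^d$ are dense among all martingale transports whenever the terminal law is atomless on the irreducible components. The conjecture is true for $d\le 2$. It is false for every $d\ge 3$, where its hypothesis does not even yield one Monge transport. In all dimensions, we prove that Monge martingale transports form a dense $G_\delta$ set under a nowhere equivalence condition, which allows a continuum of components. The proof rests on an exact purification theorem for uncountable action spaces, for which nowhere equivalence is also necessary. As an application, we study the possible distributions of the conditional expectations of a given random vector.
\end{abstract}

\section{Introduction}\label{sec-intro}

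Martingale transport arises in robust pricing, in the Skorokhod embedding problem and in information design.\footnote{See, for instance, Beiglb\"ock, Henry-Labord\`ere and Penkner \cite{BHP}, Beiglb\"ock and Juillet \cite{BJ}, and Dworczak and Kolotilin \cite{DK}.} By the theorem of Strassen \cite{St}, two laws $\mu$ and $\nu$ on $\bR^d$ are in convex order exactly when they are the laws of random vectors $X$ and $Y$ with $E(Y|X)=X$. In general, additional randomness is needed to generate $X$ from $Y$. If $X$ is a function of $Y$, the joint law is called a (backward) Monge martingale transport. This paper is about the existence and density of such transports.

On the real line, Nutz, Wang and Zhang \cite{NWZ} proved that Monge martingale transports are weakly dense among all martingale transports as soon as $\nu$ is atomless. In higher dimensions this is no longer so. The pair $(\mu,\nu)$ may split into a continuum of irreducible components, and an atomless $\nu$ may induce atoms on each of them.\footnote{For example, let $\mu$ and $\nu$ be uniform on $[0,1]\times\{-1,1\}$ and $[0,1]\times\{-2,2\}$; see \cite[Section 5]{NWZ}. Irreducible decompositions in $\bR^d$ were developed by Ghoussoub, Kim and Lim \cite{GKL}, De March and Touzi \cite{DT}, and Ob\l\'oj and Siorpaes \cite{OS}.} Conjecture~5.1 of \cite{NWZ} states that this is the only obstruction: density should hold whenever the laws induced by $\nu$ on the components are atomless. Ercan \cite[Theorem 11.1]{Er} recently obtained the density conclusion for a class of pairs with atomless $\nu$.

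We show that the conjecture holds if and only if $d\le2$. Our tool is the condition of nowhere equivalence, used as in He and Sun \cite{HS}. A $\sigma$-algebra $\cT$ is nowhere equivalent to a sub-$\sigma$-algebra $\cF$ if it is strictly richer than $\cF$ on every set of positive measure. He and Sun showed that this is precisely what allows randomization to be removed from a conditional expectation, when the data are $\cF$-measurable and the selections are $\cT$-measurable. For necessity, they used the Walsh system to force a selection to produce an event independent of $\cF$. Both halves of their argument have counterparts here.

The first half cannot be applied directly. The martingale constraint involves $Y$ itself, and $Y$ generates the whole $\sigma$-algebra on which $X$ is to be constructed. Theorem~\ref{thm-pure} removes this difficulty. It shows that $Y$ need not be $\cF$-measurable. It is enough that the affine subspace spanned by the conditional law of $Y$ given $X$ belongs to a countable $\cF$-measurable list. In Theorem~\ref{thm-dense}, we deduce that Monge martingale transports form a dense $G_\delta$ set when the Borel $\sigma$-algebra is nowhere equivalent to such a list for the irreducible components. By Theorem~\ref{thm-cases}, the hypothesis of the conjecture implies this condition in the plane. It does so in every dimension if no mass is sent to the relative boundaries of the components.

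The second half leads to the counterexample in Theorem~\ref{thm-counter}. In $\bR^3$, two continua of components can share their boundary points. The Borel $\sigma$-algebra can then be nowhere equivalent to the $\sigma$-algebra of each family, and yet coincide with their join. With the help of Walsh functions, we arrange that the choice between the two families must be a coin toss independent of $Y$. Theorem~\ref{thm-nec} gives two senses in which nowhere equivalence is necessary.

As an application, Theorem~\ref{thm-app} considers the laws of $E(Y|\cG)$ for a fixed random vector $Y$, as $\cG$ varies. For instance, if $Y$ has a density in the plane, then every law below that of $Y$ in convex order is the distribution of the posterior mean under a deterministic signal.

Section~\ref{sec-basic} fixes the notation and states the conjecture. Section~\ref{sec-pure} contains the purification theorem, and Section~\ref{sec-mmt} its consequences for martingale transports. The counterexample and the necessity results are in Section~\ref{sec-converse}, and the application is in Section~\ref{sec-app}. Proofs are deferred to the Appendix.

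\section{Basics}\label{sec-basic}

Let $(T,\cT,\lambda)$ be a probability space and $\cF$ a countably generated sub-$\sigma$-algebra of $\cT$. We use the following notion from \cite{HS}, and apply it to finite measures in the same way.

\begin{defn}\label{defn-ne}
The $\sigma$-algebra $\cT$ is \emph{nowhere equivalent} to $\cF$ under $\lambda$ if each $D\in\cT$ of positive measure has a subset $D'\in\cT$ with $\lambda(D'\triangle(D\cap C))>0$ for all $C\in\cF$.
\end{defn}

For trivial $\cF$, this says that $\lambda$ is atomless.

Let $\cB$ be the Borel $\sigma$-algebra of $\bR^d$, and $\bA$ the set of nonempty affine subspaces of $\bR^d$. We identify $L\in\bA$ with the orthogonal projection $\Pi_L$ onto $L$, which makes $\bA$ a Polish space. For a probability measure $\rho$ on $\bR^d$, we write $\aff\rho$ for the affine hull, and $\co\rho$ for the closed convex hull, of its support.

Let $\mu$ and $\nu$ be probability measures on $\bR^d$ with finite first moments that are in convex order, written $\mu\cx\nu$. A \emph{martingale transport} is the law $\pi$ of a pair $(X,Y)$ with $X\sim\mu$, $Y\sim\nu$ and $E(Y|X)=X$. The conditional law of $Y$ given $X=x$ is denoted by $\pi_x$. The set $\cM(\mu,\nu)$ of martingale transports is nonempty, and carries the weak topology. Its subset $\cM_M(\mu,\nu)$ of \emph{Monge} martingale transports consists of those $\pi$ under which $X=h(Y)$ almost surely for some Borel mapping $h$.

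We rely on the following result of De March and Touzi \cite[Theorem 2.1]{DT}. There are $\hat\pi\in\cM(\mu,\nu)$ and a partition $\{I(x)\}$ of $\bR^d$ into relatively open convex sets, with $x\in I(x)$ and $x\mapsto\cl I(x)$ universally measurable, such that every $\pi\in\cM(\mu,\nu)$ satisfies
\begin{equation}\label{eq-DT}
\co\pi_x\subseteq\cl I(x)=\co\hat\pi_x\qquad\text{for $\mu$-almost all }x.
\end{equation}
The sets $I(x)$ are the \emph{irreducible components}.\footnote{Universally measurable sets and mappings are replaced, where needed, by Borel versions that agree with them $(\mu+\nu)$-almost everywhere.} Put
$$S=\{x\colon I(x)=\{x\}\},\qquad \mu^s=\mu|_S,\qquad \mu^\circ=\mu-\mu^s,\qquad \nu^\circ=\nu-\mu^s.$$
By \eqref{eq-DT}, every martingale transport leaves $\mu^s$ in place and carries $\mu^\circ$ to $\nu^\circ$.

For $\pi\in\cM(\mu,\nu)$, let $\mu_x$ and $\nu^\pi_x$ be the conditional laws of $X$ and of $Y$ given $I(X)=I(x)$. In this notation, the conjecture reads as follows.

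\begin{conj}[Nutz, Wang and Zhang]
If $\nu^\pi_x$ is atomless for $\mu$-almost all $x$, then $\cM_M(\mu,\nu)$ is dense in $\cM(\mu,\nu)$.
\end{conj}

The hypothesis forces $\mu^s=0$, since $\nu^\pi_x=\delta_x$ on $S$.

\begin{rmk}\label{rmk-reading}
If $Y\in I(X)$ almost surely, then the measures $\nu^\pi_x$ are simply the disintegration of $\nu$ along the partition. In general they include mass on the relative boundaries, and may depend on $\pi$. Our positive results require the hypothesis for only one $\pi$, while our counterexamples satisfy it for all $\pi$. One could also read the hypothesis as a condition on $\nu$ conditioned on the relatively open sets $I(x)$ alone. Theorem~\ref{thm-counter}~(D2) refutes that version as well.\footnote{That version ignores atoms on the boundaries, and for this simple reason it fails already in the plane. Take $\mu$ uniform on $[0,1]\times[-1,1]$, and let $\nu$ be the average of $\mu$ and the uniform law on $[0,1]\times\{-2,2\}$.}
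\end{rmk}

\section{Purification with uncountably many actions}\label{sec-pure}

In this section there is no martingale constraint. Fix an integrable mapping $Y\colon T\to\bR^d$, a Polish space $\cX$, and a $\cT$-measurable transition probability $\phi$ from $T$ to $\cX$. Endow $T\times\cX$ with the probability $\lambda(\mathrm{d}t)\phi(t,\mathrm{d}x)$, and let $X$ be the second coordinate. Let $\pi_x$ be the conditional law of $Y$ given $X=x$, and put $L(x)=\aff\pi_x$.

We say that $\cF$ \emph{lists} $(Y,\phi)$ if there are $\cF$-measurable mappings $L_1,L_2,\ldots$ from $T$ to $\bA$ such that
$$L(x)\in\{L_1(t),L_2(t),\ldots\}\qquad\text{for almost all }(t,x).$$

\begin{thm}\label{thm-pure}
Suppose that $\cT$ is nowhere equivalent to $\cF$ and that $\cF$ lists $(Y,\phi)$. Let $\{A_i\}$ be a countable Borel partition of $\cX$, and let $\xi\colon T\to\bR^r$ be integrable. Then there is a $\cT$-measurable mapping $h\colon T\to\cX$ with the following properties.
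\begin{enumerate}
\item[A1] For every Borel set $B\subseteq\cX$,
$$\int_{\{h\in B\}}(1,Y)\rmd\lambda=\int_T(1,Y(t))\,\phi(t,B)\rmd\lambda(t).$$
\item[A2] For every $i$, $\int_{\{h\in A_i\}}\xi\rmd\lambda=\int_T\xi(t)\,\phi(t,A_i)\rmd\lambda(t)$.
\end{enumerate}
\end{thm}

Property A1 says that $h$ has the law of $X$, and that $E(Y|h=x)=E(Y|X=x)$ for almost all $x$. Property A2 lets $h$ approximate $\phi$.

For finite $\cX$ and trivial $\cF$, this is the theorem of Dvoretzky, Wald and Wolfowitz \cite{DWW}. Their theorem fails for uncountable $\cX$ on a general atomless space; see Loeb and Sun \cite{LS}. The results on regular conditional distributions in \cite{HS} allow uncountable $\cX$, but concern integrals against $\cF$-measurable weights. In Theorem~\ref{thm-pure}, the weight $Y$ may generate all of $\cT$.

\section{Monge martingale transports}\label{sec-mmt}

We now take $(T,\cT)=(\bR^d,\cB)$, with $Y$ the identity mapping.

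\begin{defn}\label{defn-pair}
A countably generated $\sigma$-algebra $\cF\subseteq\cB$ \emph{lists the components} of $(\mu,\nu)$ if there are $\cF$-measurable mappings $L_k\colon\bR^d\to\bA$ such that, under every $\pi\in\cM(\mu,\nu)$,
$$\aff I(X)\in\{L_1(Y),L_2(Y),\ldots\}\qquad\text{almost surely on }\{X\notin S\}.$$
The pair $(\mu,\nu)$ satisfies the \emph{nowhere equivalence condition} if $\mu^s\perp\nu^\circ$ and, under $\nu^\circ$, $\cB$ is nowhere equivalent to some $\cF$ that lists the components.
\end{defn}

\begin{thm}\label{thm-dense}
In any dimension, a pair $\mu\cx\nu$ that satisfies the nowhere equivalence condition has the following properties.
\begin{enumerate}
\item[B1] The set $\cM_M(\mu,\nu)$ is a dense $G_\delta$ subset of $\cM(\mu,\nu)$. In particular, it is nonempty.
\item[B2] If $c$ is continuous and $|c(x,y)|\le a(x)+b(y)$ with $a\in L^1(\mu)$ and $b\in L^1(\nu)$, then $\int c\rmd\pi$ has the same infimum over $\cM_M(\mu,\nu)$ as over $\cM(\mu,\nu)$.
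\end{enumerate}
\end{thm}

The next theorem relates the condition to the absence of atoms.

\begin{thm}\label{thm-cases}
The nowhere equivalence condition holds in each of the following cases.
\begin{enumerate}
\item[C1] The measure $\nu^\circ$ is atomless, $\mu^s\perp\nu^\circ$, and $\aff I(x)$ takes countably many values outside a $\mu^\circ$-null set.
\item[C2] Under every martingale transport, $Y\in I(X)$ almost surely; and for some $\pi$, $\nu^\pi_x$ is atomless for $\mu^\circ$-almost all $x$.
\item[C3] The dimension is $d\le2$, $\mu^s\perp\nu^\circ$, and for some $\pi$, $\nu^\pi_x$ is atomless for $\mu^\circ$-almost all $x$.
\end{enumerate}
In particular, the conjecture is true for $d\le2$.
\end{thm}

Case C1 covers the real line with $\nu$ atomless, and so contains the weak density theorem in \cite[Theorem 2.3]{NWZ}. Like the result of Ercan \cite{Er}, it concerns pairs for which atomlessness of the terminal law itself suffices, and we claim no priority where the two overlap. Cases C2 and C3 allow a continuum of affine hulls, where atomlessness of $\nu$ is not enough.

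The density theorem of \cite{NWZ} has a second part, for discrete $\mu$. That part extends to all dimensions by Lyapunov's theorem alone. Note that for discrete $\mu$, the hypothesis of the conjecture implies that $\nu$ is atomless.

\begin{prop}\label{prop-discrete}
If $\mu$ is discrete and $\nu$ is atomless, then $\cM_M(\mu,\nu)$ is dense in $\cM(\mu,\nu)$ for the $\infty$-Wasserstein distance.
\end{prop}

\section{Converse results}\label{sec-converse}

We first show that, from dimension three on, the hypothesis of the conjecture cannot replace the nowhere equivalence condition.

\begin{thm}\label{thm-counter}
The conjecture is false for every $d\ge3$. More precisely, we have the following examples.
\begin{enumerate}
\item[D1] For every $d\ge3$, there are compactly supported $\mu\cx\nu$ on $\bR^d$ that admit exactly one martingale transport $\pi$. The law $\nu^\pi_x$ is atomless for $\mu$-almost all $x$, and $\pi$ is not Monge.
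\item[D2] There are compactly supported $\mu\cx\nu$ on $\bR^3$, with $\mu$ absolutely continuous, such that $\cM_M(\mu,\nu)=\emptyset$. For every $\pi$ and $\mu$-almost all $x$, the laws $\mu_x$ and $\nu^\pi_x$ are atomless, and so is the conditional law of $\nu$ on $I(x)$.
\end{enumerate}
\end{thm}

In D1, the measure $\nu$ lives on the saddle $y_3=y_1^2-y_2^2$. The components below the saddle lie in the planes on which $y_1$ is constant, and those above it lie in the planes on which $y_2$ is constant. The law of $(Y_1,Y_2)$ is an extreme doubly stochastic measure whose conditional laws are atomless in both directions.\footnote{Extreme doubly stochastic measures were characterized by Douglas \cite{Do} and Lindenstrauss \cite{Li65}. Losert \cite{Lo} first constructed one that is not carried by countably many graphs. Lemma~\ref{lem-walsh} gives a short, self-contained construction with the properties needed here.} Thus $\cB$ is nowhere equivalent to each of $\sigma(Y_1)$ and $\sigma(Y_2)$, but the two planes through a point of the saddle together determine that point.

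We turn to the necessity of nowhere equivalence.

\begin{thm}\label{thm-nec}
The following statements hold.
\begin{enumerate}
\item[E1] Let $d=2$ and $\cX=[0,1]^2$. If a mapping $h$ with property A1 exists for every pair $(Y,\phi)$ listed by $\cF$, then $\cT$ is nowhere equivalent to $\cF$.
\item[E2] Let $\mu_x$ be atomless for $\mu^\circ$-almost all $x$. Suppose that $d\le2$, or that $Y\in I(X)$ almost surely under every martingale transport. If $\cM_M(\mu,\nu)\neq\emptyset$, then $(\mu,\nu)$ satisfies the nowhere equivalence condition.
\end{enumerate}
\end{thm}

In the setting of E2, existence, density and the nowhere equivalence condition are therefore equivalent. We do not claim that the condition is necessary for arbitrary pairs.

\section{Distributions of conditional expectations}\label{sec-app}

Let $(T,\cT,\lambda)$ be atomless, and let $Y\colon T\to\bR^d$ be integrable with law $\nu$ and mean $\bar y$. Denote by $\cD(Y)$ the set of laws of $E(Y|\cG)$, where $\cG$ ranges over the sub-$\sigma$-algebras of $\cT$. If $T$ is a space of states, these are the distributions of posterior means that can be induced by deterministic signals. Randomized signals induce exactly the laws $\mu\cx\nu$, which Elton and Hill \cite{EH} call the fusions of $\nu$.

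\begin{thm}\label{thm-app}
Let $\mu\cx\nu$.
\begin{enumerate}
\item[F1] For every $0\le\theta<1$, the image of $\mu$ under $x\mapsto\bar y+\theta(x-\bar y)$ belongs to $\cD(Y)$.
\item[F2] If $(\mu,\nu)$ satisfies the nowhere equivalence condition, then $\mu\in\cD(Y)$.
\item[F3] If $d=2$ and $\nu$ is absolutely continuous, then $(\mu,\nu)$ always satisfies the nowhere equivalence condition. Hence $\cD(Y)$ consists of all fusions of $\nu$.
\end{enumerate}
\end{thm}

For $d=1$, the equality of $\cD(Y)$ with the set of fusions is the refinement of Strassen's theorem in \cite[Theorem 3.1]{NWZ}. Theorem~\ref{thm-counter}, with $\cT=\sigma(Y)$, shows that $\theta=1$ cannot be allowed in F1, even under the hypothesis of the conjecture.

\section{Appendix}

\subsection{Mathematical preliminaries}

The first lemma is a conditional Lyapunov theorem with countably many alternatives. Results of this kind go back to Dynkin and Evstigneev \cite{DE} and, without conditioning, Edwards \cite{Ed}. We include a proof by the extreme point method of Lindenstrauss \cite{Li66}.

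\begin{lem}\label{lem-lyap}
Let $\cT$ be nowhere equivalent to $\cF$, let $\zeta\colon T\to\bR^m$ be integrable, and let $\{p_n\}$ be countably many nonnegative measurable functions with sum $1$. Then there is a measurable partition $\{D_n\}$ of $T$ such that $E(\zeta1_{D_n}|\cF)=E(\zeta p_n|\cF)$ for all $n$.
\end{lem}

\begin{proof}
We may assume that one coordinate of $\zeta$ is the constant $1$. We first show that each $D\in\cT$ of positive measure carries a nonzero function $g$ with $|g|\le1$ and $E(\zeta g|\cF)=0$.

Take $D'\subseteq D$ as in Definition~\ref{defn-ne}. The set $C_1\in\cF$ on which both $E(1_{D'}|\cF)$ and $E(1_{D\setminus D'}|\cF)$ are positive is not null, since otherwise $D'=D\cap\{E(1_{D'}|\cF)>0\}$ almost everywhere. Repeat this step with $(D\setminus D')\cap C_1$ in place of $D$, and so on. We obtain disjoint sets $H_0,\ldots,H_m\subseteq D$ and a non-null set $C\in\cF$ on which all the functions $E(1_{H_k}|\cF)$ are positive. Any $m+1$ vectors in $\bR^m$ are linearly dependent, so there is an $\cF$-measurable unit vector $(c_0,\ldots,c_m)$ with $\sum_kc_kE(\zeta1_{H_k}|\cF)=0$. The function $g=\sum_kc_k1_{H_k}$ is as required, because $E(g^2|\cF)>0$ on $C$.

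Now consider the sequences $(q_n)$ in $L^\infty(\lambda)$ such that $q_n\ge0$, $\sum_nq_n\le1$, and $E(\zeta q_n|\cF)=E(\zeta p_n|\cF)$ for all $n$. They form a nonempty convex set, compact in the product of the weak$^*$ topologies. Let $(q_n)$ be an extreme point. The constant coordinate of $\zeta$ gives $\sum_nq_n=1$. If the $q_n$ are not all indicators, there are $i\ne j$, $\epsilon>0$ and a non-null set $D$ on which $q_i,q_j\ge\epsilon$. Replacing $(q_i,q_j)$ by $(q_i\pm\epsilon g,\,q_j\mp\epsilon g)$ then contradicts extremality.
\end{proof}

Iteration yields a uniform random variable that is independent of $\cF$ and of the chosen alternative, and that does not affect the conditional mean of $\zeta$.

\begin{lem}\label{lem-supp}
Under the assumptions of Lemma~\ref{lem-lyap}, there are a measurable partition $\{D_n\}$ of $T$ and a measurable $U\colon T\to[0,1]$ such that
$$\int_{D_n}\zeta(t)f(t,U(t))\rmd\lambda(t)=\int_T\zeta(t)p_n(t)\int_0^1f(t,u)\rmd u\rmd\lambda(t)$$
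for every $n$ and every bounded $\cF\otimes\cB([0,1])$-measurable function $f$.
\end{lem}

\begin{proof}
Again let one coordinate of $\zeta$ be $1$, and take $\{D_n\}$ from Lemma~\ref{lem-lyap}. For any $D\in\cT$, apply that lemma to $\zeta1_D$ and the weights $(\frac12,\frac12)$. This splits $D$ into two sets, and each of them, say $H$, satisfies $E(\zeta1_H|\cF)=\frac12E(\zeta1_D|\cF)$. Splitting each $D_n$ repeatedly, we get nested sets $D_{n,w}$, indexed by finite binary words $w$, with
$$E(\zeta1_{D_{n,w}}|\cF)=2^{-|w|}E(\zeta p_n|\cF).$$
Let $U(t)$ be the number whose binary digits record the sets that contain $t$. Then $U$ is uniform, and the asserted identity holds for $f=1_{C\times J}$ with $C\in\cF$ and $J$ a dyadic interval. The monotone class theorem gives the general case.
\end{proof}

The next lemma moves the mean of a measure within its affine hull by a bounded change of density.

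\begin{lem}\label{lem-tilt}
Let $\{\pi_x\}$ be a Borel family of probability measures on $\bR^d$ with finite first moments, with means $m(x)$ and affine hulls $L(x)=\aff\pi_x$. Then $L$ is Borel. Moreover, there are Borel functions $k(x,y)\in\bR^d$ and $c(x)\in[1,\infty)$ such that $|k(x,y)|\le c(x)$ and, for all $z\in L(x)$,
$$\int k(x,y)\,\pi_x(\mathrm{d}y)=0,\qquad\int y\,\langle z-m(x),k(x,y)\rangle\,\pi_x(\mathrm{d}y)=z-m(x).$$
\end{lem}

\begin{proof}
Put
$$r_x(y)=\frac{y-m(x)}{1+|y-m(x)|},\qquad C_x=\int(y-m(x))\,r_x(y)^{\top}\,\pi_x(\mathrm{d}y).$$
The matrix $C_x$ is symmetric and positive semidefinite. Its kernel consists of the vectors orthogonal to $y-m(x)$ for $\pi_x$-almost all $y$, so its range is $L(x)-m(x)$. The pseudoinverse $C_x^+$ is Borel in $x$, and hence so is $\Pi_{L(x)}$. Take
$$k(x,y)=C_x^+\Big(r_x(y)-\int r_x\rmd\pi_x\Big),\qquad c(x)=1+2\|C_x^+\|.$$
The bound and the first identity are clear. The second integral equals $C_xC_x^+(z-m(x))=z-m(x)$.
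\end{proof}

\begin{lem}\label{lem-atomless}
Let $\rho$ be a finite Borel measure on $\bR^d$ and $\psi$ a Borel mapping into a standard Borel space. If almost all conditional laws of $\rho$ given $\psi$ are atomless, then $\cB$ is nowhere equivalent to $\sigma(\psi)$ under $\rho$.
\end{lem}

\begin{proof}
Suppose that the two $\sigma$-algebras agree, modulo null sets, on a non-null set $D$. Then $y=g(\psi(y))$ for almost all $y\in D$ and some Borel mapping $g$. The conditional law has an atom at $g(\psi)$ whenever it charges $D$, which is a contradiction.
\end{proof}

\subsection{Proof of the result in Section~\ref{sec-pure}}

The idea is to insert between $X$ and $Y$ a random point $Z$ that takes only countably many values on each affine subspace.

\begin{proof}[Proof of Theorem~\ref{thm-pure}]
After a change on a null set, every $\pi_x$ has a finite first moment. Take $m$, $k$ and $c$ from Lemma~\ref{lem-tilt}.

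\emph{Step 1: rounding.} Let $\ell(x)$ be the least integer with $\ell(x)\ge\sqrt d\,c(x)$. Round the coordinates of $m(x)$ independently to neighboring multiples of $1/\ell(x)$, with the probabilities that preserve their means. This defines Borel weights $w(x,q)\ge0$ for $q\in\mathbb{Q}^d$ such that
$$\sum_qw(x,q)=1,\qquad\sum_qw(x,q)\,q=m(x),$$
and $w(x,q)=0$ unless $|q-m(x)|\le1/c(x)$. The projection $\Pi_{L(x)}$ is affine, does not increase distances, and fixes $m(x)$. Hence the numbers
$$\tilde w(t,x,q)=w(x,q)\Big(1+\big\langle\Pi_{L(x)}q-m(x),\,k(x,Y(t))\big\rangle\Big)$$
are nonnegative, and their sum over $q$ is $1$.

Extend $T\times\cX$ by a third coordinate $Q\in\mathbb{Q}^d$ whose conditional law given $(t,x)$ is $\tilde w(t,x,\cdot)$. Below, $P$ and $E$ refer to this extension. By Lemma~\ref{lem-tilt},
$$P(Q=q|X=x)=w(x,q),\qquad E(Y1_{\{Q=q\}}|X=x)=w(x,q)\,\Pi_{L(x)}q.$$
Therefore
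\begin{equation}\label{eq-Z}
E(Y|X,Q)=Z,\qquad\text{where }Z=\Pi_{L(X)}Q.
\end{equation}

\emph{Step 2: a countable label.} Let $i(x)$ be the index of the cell $A_i$ that contains $x$, and put $W=(L(X),Q,i(X))$. Then $W$ is a function of $(X,Q)$, and $Z$ is a function of $W$. Let $J$ be the least $j$ with $L(X)=L_j(t)$. The label $N=(J,Q,i(X))$ takes countably many values, and
$$W=\Lambda(t,N),\qquad\text{where }\Lambda(t,(j,q,i))=(L_j(t),q,i).$$
The mapping $\Lambda(\cdot,n)$ is $\cF$-measurable for each value $n$ of the label. Let $\gamma(v,\cdot)$ be the conditional law of $X$ given $W=v$. Since $\cX$ is Polish, there is a Borel mapping $G$ such that $G(v,\cdot)$ carries Lebesgue measure on $[0,1]$ to $\gamma(v,\cdot)$ for every $v$.

\emph{Step 3: purification.} Apply Lemma~\ref{lem-supp} to $\zeta=(1,Y,\xi)$ and $p_n(t)=P(N=n|t)$. Define
$$h(t)=G(\Lambda(t,n),U(t))\qquad\text{for }t\in D_n.$$
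Given a Borel set $B\subseteq\cX$, use the lemma with $f(t,u)=1_B(G(\Lambda(t,n),u))$ and sum over $n$. We obtain
\begin{equation}\label{eq-main}
\int_{\{h\in B\}}\zeta\rmd\lambda=\sum_n\int_T\zeta(t)p_n(t)\,\gamma(\Lambda(t,n),B)\rmd\lambda(t)=E\big(\zeta\,\gamma(W,B)\big).
\end{equation}
The first coordinate of the right side is $P(X\in B)$. For the coordinates of $Y$, we have
$$E\big(Y\gamma(W,B)\big)=E\big(Z\gamma(W,B)\big)=E\big(Z1_B(X)\big)=E\big(Y1_B(X)\big).$$
The first and last equalities follow from \eqref{eq-Z}, and the middle one holds because $Z$ is a function of $W$. This proves A1. Finally, $\gamma(W,A_i)=1_{A_i}(X)$ almost surely, since $W$ contains $i(X)$. Thus \eqref{eq-main} also gives A2.
\end{proof}

\subsection{Proofs of the results in Section~\ref{sec-mmt}}

\begin{proof}[Proof of Theorem~\ref{thm-dense}]
B1. If $\nu^\circ=0$, the only martingale transport is the identity. Assume that $\nu^\circ\ne0$. The transports $(1-\epsilon)\pi'+\epsilon\hat\pi$, with $\pi'\in\cM(\mu,\nu)$ and $0<\epsilon<1$, are dense. It thus suffices to approximate a transport $\pi$ of this form. By \eqref{eq-DT}, $\aff\pi_x=\aff I(x)$ for $\mu$-almost all $x$.

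Let $\pi^\circ$ be the restriction of $\pi$ to $\{X\notin S\}$, and write $\pi^\circ(\mathrm{d}x,\mathrm{d}y)=\nu^\circ(\mathrm{d}y)\phi(y,\mathrm{d}x)$. Let $\lambda$ be the normalization of $\nu^\circ$. The $\sigma$-algebra $\cF$ of Definition~\ref{defn-pair} lists $(Y,\phi)$. For $n\ge1$, let $\{A_i\}$ be the finite partition of $\bR^d$ into cubes of side $1/n$ that tile $[-n,n)^d$, together with the complement of $[-n,n)^d$. Apply Theorem~\ref{thm-pure} with this partition and $\xi=(1_{A_j})_j$.

By A1, the image of $\nu^\circ$ under $y\mapsto(h(y),y)$ is a martingale transport from $\mu^\circ$ to $\nu^\circ$. Add to it the identity transport of $\mu^s$, and call the sum $\pi^n$. Since $\mu^s\perp\nu^\circ$, we have $\pi^n\in\cM_M(\mu,\nu)$. By A2, $\pi^n$ and $\pi$ agree on all the sets $A_i\times A_j$. Hence $\pi^n\to\pi$ weakly.

For the $G_\delta$ property, let $g_j(x)=\arctan x_j$. The quantity
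$$\|E_\pi(g_j(X)|Y)\|_2=\sup\Big\{\int g_j(x)f(y)\rmd\pi\colon f\in C_b(\bR^d),\ \|f\|_{L^2(\nu)}\le1\Big\}$$
is lower semicontinuous in $\pi$, and is at most $\|g_j\|_{L^2(\mu)}$. The set where this bound is attained is therefore a $G_\delta$ set. A transport is Monge exactly when the bound is attained for all $j\le d$.

B2. The marginals are fixed, so $c$ is uniformly integrable over $\cM(\mu,\nu)$. Thus $\pi\mapsto\int c\rmd\pi$ is continuous, and B1 applies.
\end{proof}

For the planar case we need a geometric lemma. Its main step is the argument behind the triod theorem of Moore \cite{Mo}. Let $d=2$, and let $\cP_1$ and $\cP_2$ be the families of components of dimension one and two. Call $I\in\cP_1$ \emph{exceptional} if it contains an endpoint of another member of $\cP_1$, or if it meets the closure of some member of $\cP_2$ in more than one point.

\begin{lem}\label{lem-triod}
The family $\cC$ formed by $\cP_2$ and the exceptional members of $\cP_1$ is countable.
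\end{lem}

\begin{proof}
The members of $\cP_2$ are disjoint open sets, so there are countably many. If $I\in\cP_1$ meets $\cl J$ in two points for some $J\in\cP_2$, then $I$ contains a nondegenerate segment of the boundary of $J$. That boundary has $\sigma$-finite length, so this happens for countably many $I$.

Suppose that $I$ contains an endpoint $e$ of $I'\in\cP_1$. Since $I$ and $I'$ are disjoint and $I$ is relatively open, they are not collinear. Choose an open disc with rational center and radius that contains $e$, and whose closure contains no other endpoint of $I$ or $I'$. Its boundary circle meets $I$ in two points and $I'$ in one point. Enclose these points in disjoint arcs $\Gamma_1,\Gamma_2,\Gamma_3$ with rational angles, where $\Gamma_3$ contains the point of $I'$.

It suffices to show that distinct components $I_1$ and $I_2$ cannot receive the same disc and the same arcs. If they did, they would give disjoint chords from $\Gamma_1$ to $\Gamma_2$. One chord, say that of $I_1$, would separate the other from $\Gamma_3$ in the closed disc. The component $I_2'$ runs from a point of $I_2$ to $\Gamma_3$, so it would meet $I_1$. Then $I_2'=I_1$. This is impossible, because $I_1$ has no endpoint in the disc.
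\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-cases}]
C1. The trivial $\sigma$-algebra lists the components, with constant mappings $L_k$.

C2. Here $I(X)=I(Y)$ almost surely under every martingale transport. Thus $\mu^s=\nu|_S$ and $\nu^\circ=\nu|_{S^c}$ are mutually singular. The $\sigma$-algebra generated by $y\mapsto\cl I(y)$ lists the components, with $L_k(y)=\aff I(y)$. The conditional laws of $\nu^\circ$ given this $\sigma$-algebra are the measures $\nu^\pi_x$, and Lemma~\ref{lem-atomless} applies.

C3. Let $\pi^0$ be the transport in the hypothesis. For $d=1$ there are countably many components that are not singletons. Then $\nu^\circ$ is a countable sum of atomless measures, and C1 applies. For $d=2$, put
$$R=\bigcup_{I\in\cP_1\setminus\cC}I,\qquad R'=R\setminus\bigcup_{J\in\cP_2}\cl J.$$
These sets are universally measurable by Lemma~\ref{lem-triod}.

Suppose that $y\in R'\cap\cl I(x)$. Then $I(x)\notin\cP_2$. Moreover, $y$ is not an endpoint of a member of $\cP_1$, since $I(y)$ is not exceptional. Hence $y\in I(x)$. By \eqref{eq-DT}, under every martingale transport we have
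\begin{equation}\label{eq-R}
I(X)=I(Y)\ \text{ and }\ X\in R\qquad\text{almost surely on }\{Y\in R'\}.
\end{equation}
For $x\in R$, the set $\cl I(x)\setminus R'$ is countable. So under $\pi^0$ we have $Y\in R'$ almost surely on $\{X\in R\}$, and consequently $\mu(R)=\nu(R')$. This equality involves only the marginals. Together with \eqref{eq-R}, it shows that $\{X\in R\}=\{Y\in R'\}$ almost surely under \emph{every} martingale transport.

Define $\psi(y)=\cl I(y)$ for $y\in R'$ and $\psi(y)=\bR^2$ otherwise. On $\{X\notin S\}$, almost surely, either $I(X)\in\cC$ or $\aff I(X)=\aff\psi(Y)$. Since $\cC$ is countable, $\sigma(\psi)$ lists the components. On $R'$, the conditional laws of $\nu^\circ$ given $\psi$ are the atomless measures $\nu^{\pi^0}_x$ with $x\in R$. The restriction of $\nu^\circ$ to the complement of $R'$ is $\sum_{J\in\cC}\pi^0(J\times\cdot)$, which is also atomless. Lemma~\ref{lem-atomless} now gives the nowhere equivalence condition.

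The hypothesis of the conjecture implies $\mu^s=0$. The final assertion therefore follows from C3 and Theorem~\ref{thm-dense}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-discrete}]
Let $x_1,x_2,\ldots$ be the atoms of $\mu$. Given $\pi\in\cM(\mu,\nu)$, put $p_n(y)=\pi(X=x_n|Y=y)$. Tile $\bR^d$ by cubes of diameter $\epsilon$. On each cube $K$ with $\nu(K)>0$, apply Lemma~\ref{lem-lyap} with trivial $\cF$ and $\zeta(y)=(1,y)$, and let $h=x_n$ on the $n$-th set of the resulting partition. The law of $(h(Y),Y)$ has the same mass and the same first moment as $\pi$ on each set $\{x_n\}\times K$. It is therefore a martingale transport within $\infty$-Wasserstein distance $\epsilon$ of $\pi$.
\end{proof}

\subsection{Proofs of the results in Section~\ref{sec-converse}}

As in the necessity proof of \cite{HS}, we use the completeness of the Walsh system to turn a family of linear constraints into independence. Here each Walsh function is written as a function of $Y_2$ minus a function of $Y_1$. Gaussian noise prevents either variable from revealing the other.

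\begin{lem}\label{lem-walsh}
There are random variables $Y_1$ and $Y_2$, each uniform on $[0,1]$, with the following properties.
\begin{enumerate}
\item The conditional laws of $Y_2$ given $Y_1$, and of $Y_1$ given $Y_2$, are almost surely atomless.
\item If $p$ is a bounded measurable function of $(Y_1,Y_2)$ with $E(p|Y_1)=E(p|Y_2)=0$, then $p=0$ almost surely.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P$ be the product measure on $[0,1]^2\times\bR^{\mathbb N}$ under which the coordinates $\alpha,\beta$ are uniform and $U_1,U_2,\ldots$ are standard normal. Let $\Phi$ be the normal distribution function. The binary digits of $\alpha,\beta,\Phi(U_1),\Phi(U_2),\ldots$ give independent fair signs, and the finite products of these signs form a complete orthonormal Walsh system in $L^2(P)$. List the system as $W_1,W_2,\ldots$, inserting the constant function as often as necessary, so that $W_n$ depends only on $(\alpha,\beta,U_1,\ldots,U_{n-1})$. Put
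$$V_n=U_n+2^{-n}W_n,\qquad \tilde Y_1=(\alpha,U_1,U_2,\ldots),\qquad \tilde Y_2=(\beta,V_1,V_2,\ldots).$$

If $p$ is bounded and $E(p|\tilde Y_1)=E(p|\tilde Y_2)=0$, then
$$E(pW_n)=2^n\big(E(pV_n)-E(pU_n)\big)=0\qquad\text{for all }n.$$
Hence $p=0$.

The conditional law of $\tilde Y_2$ given $\tilde Y_1$ is atomless, since $\beta$ is independent of $\tilde Y_1$. For the other direction, note that $U_1,\ldots,U_{n-1}$ can be recovered successively from $(\alpha,\beta,V_1,\ldots,V_{n-1})$. So $2^{-n}W_n=m_n(\alpha,\beta,V_1,\ldots,V_{n-1})$ for a Borel function $m_n$ with $|m_n|=2^{-n}$. Given these variables, $V_n$ is normal with mean $m_n$ and variance $1$. The law of $(\alpha,\beta,V_1,\ldots,V_n)$ thus has the density
$$\Delta_n(a,b,v)=\prod_{j\le n}\exp\big(m_jv_j-\tfrac12m_j^2\big),\qquad m_j=m_j(a,b,v_1,\ldots,v_{j-1}),$$
with respect to the corresponding marginal of $P$. Under $P$, the sequence $(\Delta_n)$ is a martingale, and
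$$\int\Delta_n^2\rmd P=\exp\Big(\sum_{j\le n}4^{-j}\Big)\le e^{1/3}.$$
It converges in $L^2(P)$, and its limit is a density for the law of $(\alpha,\beta,V_1,V_2,\ldots)$ with respect to $P$. Since $P$ is a product measure, the conditional law of $\alpha$ given $\tilde Y_2$ is almost surely absolutely continuous. In particular, the conditional law of $\tilde Y_1$ given $\tilde Y_2$ is atomless.

Finally, each $\tilde Y_j$ has an atomless law on a Polish space. Let $Y_j$ be its image under an isomorphism, modulo null sets, with the Lebesgue unit interval.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-counter}]
It is enough to work in $\bR^3$, since the example in D1 can be embedded in $\bR^d$. We treat the two examples together.

\emph{Step 1: the marginals.} Take $Y_1,Y_2$ from Lemma~\ref{lem-walsh}, and let $\rho$ be the law of $(Y_1,Y_2,Y_1^2-Y_2^2)$. Put
$$g(y)=y_3-y_1^2+y_2^2,\qquad G_1=\{g<0\},\qquad G_2=\{g>0\},\qquad\Sigma=\{g=0\}.$$
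For $j=1,2$, let $\rho^j_s$ be the conditional law of $\rho$ given $y_j=s$. Let $a^j_s$ be its mean, and $I^j_s$ the relative interior of $\co\rho^j_s$.

For almost all $s$, the measure $\rho^j_s$ is atomless and is carried by a parabola in the plane $\{y_j=s\}$. Hence $I^j_s$ is open in that plane. The function $g$ is convex on the planes $\{y_1=s\}$ and concave on the planes $\{y_2=s\}$. So $g\le0$ on $\cl I^1_s$ and $g\ge0$ on $\cl I^2_s$. Since $g$ is strictly increasing in $y_3$, it follows that $I^j_s\subseteq G_j$. In particular, these sets are pairwise disjoint.

Let $k^j_s(y)$ and $c^j_s$ be given by Lemma~\ref{lem-tilt} for the family $\{\rho^j_s\}$. We make the following choices.
\begin{itemize}
\item For D1, let $\theta=0$ and let $\kappa^j_s$ be the Dirac measure at $a^j_s$.
\item For D2, let $\theta=\frac12$ and let $\kappa^j_s$ be uniform on the disc in $\{y_j=s\}$ with center $a^j_s$ and radius $1/(2c^j_s)$.
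\end{itemize}
In both cases, define
$$\mu=\frac12\sum_{j=1}^2\int_0^1\kappa^j_s\rmd s,\qquad\nu=\theta\mu+(1-\theta)\rho.$$
For $x$ in the support of $\kappa^j_s$, the probability measure
$$K_x(\mathrm{d}y)=\big(1+\langle x-a^j_s,k^j_s(y)\rangle\big)\,\rho^j_s(\mathrm{d}y)$$
is equivalent to $\rho^j_s$ and has mean $x$. The mean of a measure lies in the relative interior of the convex hull of its support, so $x\in I^j_s$. Also $\int K_x\,\kappa^j_s(\mathrm{d}x)=\rho^j_s$. Thus the kernel $\theta\delta_x+(1-\theta)K_x$ defines a transport $\pi^*\in\cM(\mu,\nu)$, and $\co\pi^*_x=\cl I^j_s$ for such $x$. Both marginals are compactly supported.

\emph{Step 2: every transport stays in the planes.} Consider the convex function
$$f(y)=\max\{y_1^2,\ y_2^2+y_3\}=y_1^2+g^+(y)=y_2^2+y_3+g^-(y).$$
It is affine on each set $\cl I^j_s$. Using $\pi^*$, we get $\int f\rmd\mu=\int f\rmd\nu$.

Now let $(X,Y)$ have an arbitrary law $\pi\in\cM(\mu,\nu)$. Almost surely $X\in G_1\cup G_2$, and $f(Y)-f(X)$ equals
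$$\begin{cases}
2X_1(Y_1-X_1)+(Y_1-X_1)^2+g^+(Y)&\text{if }X\in G_1,\\
2X_2(Y_2-X_2)+(Y_3-X_3)+(Y_2-X_2)^2+g^-(Y)&\text{if }X\in G_2.
\end{cases}$$
The expectation of $f(Y)-f(X)$ is zero. The terms that are linear in $Y-X$ have zero conditional mean given $X$, and the remaining terms are nonnegative. Hence, for $j=1,2$,
\begin{equation}\label{eq-plane}
Y_j=X_j\ \text{ and }\ Y\in G_j\cup\Sigma\qquad\text{almost surely on }\{X\in G_j\}.
\end{equation}

\emph{Step 3: the side is a coin toss.} Let $\nu^j=\pi(G_j\times\cdot)$. By \eqref{eq-plane} and $\nu^1+\nu^2=\nu$,
$$\nu^j=\theta\,\mu|_{G_j}+(1-\theta)\,p_j\rho,$$
where $p_j(y)=\pi(X\in G_j|Y=y)$ for $y\in\Sigma$, so that $p_1+p_2=1$. Again by \eqref{eq-plane}, the measures $\nu^j$ and $\mu|_{G_j}$ have the same $j$-th marginal, namely one half of Lebesgue measure on $[0,1]$. Hence so does $p_j\rho$. In other words, under $\rho$ the conditional expectation of $p_j$ given $y_j$ is $\frac12$. The function $p_1-\frac12=\frac12-p_2$ therefore has zero conditional expectation given either coordinate. By Lemma~\ref{lem-walsh},
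$$p_1=p_2=\tfrac12\qquad\rho\text{-almost everywhere}.$$
If $\pi$ were Monge, $p_1$ would take only the values $0$ and $1$. Thus $\cM_M(\mu,\nu)=\emptyset$.

\emph{Step 4: the components.} By \eqref{eq-plane}, the conditional law of $Y$ given $X\in G_j$ and $X_j=s$ is the conditional law of $\nu^j$ given $y_j=s$. By Step~3, it equals
\begin{equation}\label{eq-comp}
\theta\kappa^j_s+(1-\theta)\rho^j_s,
\end{equation}
whatever $\pi$ is. This measure is carried by $\cl I^j_s$. So, for $\mu$-almost all $x$, the set $\co\pi_x$ lies in the closure of the set $I^j_s$ that contains $x$, with equality when $\pi=\pi^*$. Comparing with \eqref{eq-DT}, we see that the sets $I^j_s$ are, $\mu$-almost everywhere, the irreducible components. It follows that $\mu_x=\kappa^j_s$ and that $\nu^\pi_x$ is the measure \eqref{eq-comp}. The latter is atomless in both examples.

In D1, $\mu_x$ is a Dirac measure, so $\pi_x=\nu^\pi_x=\rho^j_s$ and $\pi$ is unique. In D2, $\mu$ is absolutely continuous by Fubini's theorem. The restriction of $\nu$ to $G_1\cup G_2$ is $\mu/2$, so the conditional law of $\nu$ on $I^j_s$ is the atomless measure $\kappa^j_s$.
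\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-nec}]
E1. Choose $\psi\colon T\to[0,1]$ that generates $\cF$. Let $Y=(\psi,\psi^2)$, and let $\phi(t,\cdot)$ be the product of $\delta_{\psi(t)}$ and Lebesgue measure on $[0,1]$. For almost all $(t,x)$ we have $L(x)=\{(x_1,x_1^2)\}=\{Y(t)\}$, so $\cF$ lists $(Y,\phi)$.

Let $h=(h_1,h_2)$ satisfy A1. Then $E(Y|h)=(h_1,h_1^2)$, which gives $E((\psi-h_1)^2)=0$. As $h$ has the law of $X$, the variable $h_2$ is uniform and independent of $h_1=\psi$. If $\cT$ and $\cF$ agreed modulo null sets on a non-null set $D$, we would have $h_2=g(\psi)$ almost everywhere on $D$ for some Borel function $g$. By independence, the event $\{h_2=g(\psi)\}$ is null, which is a contradiction.

E2. Let $\pi\in\cM_M(\mu,\nu)$, with $X=h(Y)$. Then $\mu^s$ and $\nu^\circ$ are the restrictions of $\nu$ to $\{h\in S\}$ and to its complement, so they are mutually singular. For $\mu$-almost all $x$, the mapping $h$ carries $\nu^\pi_x$ to $\mu_x$. Thus $\nu^\pi_x$ is atomless for $\mu^\circ$-almost all $x$, and Theorem~\ref{thm-cases}~(C2) or (C3) applies.
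\end{proof}

\subsection{Proof of the result in Section~\ref{sec-app}}

The following fact about segments in the plane is classical; compare Klee and Martin \cite{KM} and the planar results in \cite{GKL}. We prove the form that we use.

\begin{lem}\label{lem-ends}
Let $K$ be a compact set of pairs $(e,e')\in\bR^2\times\bR^2$ with $0\le e_1\le\frac12$ and $e'_1>4$. Suppose that the open segments joining $e$ to $e'$ are disjoint for distinct pairs. Then the set $H$ of first entries $e$ has area zero.
\end{lem}

\begin{proof}
Each segment lies on the graph of an affine function $\ell$. The difference $\delta$ of two such functions does not change sign on $[1,4]$. For $u\in[2,3]$, its slope is therefore at most $|\delta(u)|$ in absolute value. Hence
$$|\delta(s)|\le4|\delta(s+r)|\qquad\text{for }0\le s\le\tfrac12\text{ and }2\le r\le\tfrac52.$$
Let $H_r$ be the compact set of the points $(e_1+r,\ell(e_1+r))$, as $(e,e')$ ranges over $K$. The vertical section of $H$ at $s$ is a $4$-Lipschitz image of the vertical section of $H_r$ at $s+r$. By Fubini's theorem, the area of $H$ is at most four times that of $H_r$. The uncountably many sets $H_r$ are pairwise disjoint, so one of them has area zero.
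\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-app}]
F1. The case $\theta=0$ is trivial. Let $0<\theta<1$, let $\mu_\theta$ be the image law, and take $\pi\in\cM(\mu,\nu)$. Assign to the point $\bar y+\theta(x-\bar y)$ the measure $\theta\pi_x+(1-\theta)\nu$. This defines a martingale transport from $\mu_\theta$ to $\nu$, and almost all of its conditional laws have the affine hull $\aff\nu$. Let $\phi(t,\cdot)$ be the conditional law of its first coordinate given that the second equals $Y(t)$. The trivial $\sigma$-algebra lists $(Y,\phi)$. Theorem~\ref{thm-pure} gives a mapping $h$ with law $\mu_\theta$ and $E(Y|h)=h$.

F2. Take $\cG=\sigma(h(Y))$, where $h$ defines a Monge transport provided by Theorem~\ref{thm-dense}.

F3. Fix $\pi\in\cM(\mu,\nu)$. We claim that $\nu^\pi_x$ is atomless for $\mu^\circ$-almost all $x$. On the countably many members of $\cP_2$ this holds because $\nu$ is atomless. Suppose that it fails on a set of one-dimensional components of positive $\mu$-measure.

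For each such component $I$, choose measurably an atom $e(I)$ of the corresponding law and another point $e'(I)\in\cl I$. The open segment between these points lies in $I$. Consider the law of $(e(I(X)),e'(I(X)))$ restricted to the event $\{Y=e(I(X))\}$. It is a nonzero measure whose first marginal is at most $\nu$. By inner regularity, it charges compact sets $K$ of pairs $(e(I),e'(I))$ in arbitrarily small neighborhoods of one such pair. After an affine change of coordinates, Lemma~\ref{lem-ends} applies to a sufficiently small $K$. The first entries of $K$ then form a set of area zero and positive $\nu$-measure. This contradiction proves the claim.

By the claim, $Y\in I(X)$ almost surely when $I(X)\in\cP_1$. The same holds when $I(X)\in\cP_2$, because the boundaries of these countably many convex sets have area zero. Thus $\nu^\circ(S)=0$, and $\mu^s\perp\nu^\circ$. Theorem~\ref{thm-cases}~(C3) gives the nowhere equivalence condition. By F2, every fusion of $\nu$ belongs to $\cD(Y)$, and the reverse inclusion follows from Jensen's inequality.
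\end{proof}

\end{document}
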